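# Large mass $\mathrm G_2$ and Calabi–Yau monopoles: a short proof of calibrated concentration and approximation by Higgs zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fadel and Oliveira showed that the mass-renormalized energy of large mass monopoles on an asymptotically conical $\mathrm G_2$-manifold or Calabi–Yau 3-fold converges to $8\pi\|T\|$, where $T$ is a compactly supported calibrated integral cycle whose support is approached by Higgs zeros. Their proof combines the compactness theorem of Parise–Pigati–Stern with Li's singular abelian limit and bubbling analysis. We give a direct proof that uses none of these. One integration by parts gives the sharp energy bound. An elementary $L^4$ estimate for harmonic sections then gives both integrality and the Higgs zeros. The hierarchy $\mathcal S\subset\mathcal Z\subset\mathcal C=\mathcal S\cup\mathcal O$ of concentration sets follows in another page. We also make explicit, and weaken, a topological condition used in the earlier proof.

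## 1. Introduction

### 1.1. Context

Let $(X^n,g)$ be an asymptotically conical (AC) $\mathrm G_2$-manifold or Calabi–Yau 3-fold, with one end, link $\Sigma$ and radius function $\rho\ge1$. Set
$$(\Theta,\Xi)=(*\varphi,\varphi)\quad(n=7),\qquad(\Theta,\Xi)=(\operatorname{Re}\Omega,\omega)\quad(n=6).$$
Fix a principal $\mathrm{SU}(2)$- or $\mathrm{SO}(3)$-bundle $P\to X$. A **$\Theta$-monopole** is a connection $\nabla$, with curvature $F$, and a section $\Phi$ of $\mathfrak g_P$ satisfying
$$F\wedge\Theta=*\nabla\Phi,$$
together with $F\wedge\omega^2=0$ when $n=6$. Donaldson and Segal [DS] predicted that monopoles concentrate on $\Theta$-calibrated cycles as the mass $\lim_{\rho\to\infty}|\Phi|$ tends to infinity.

### 1.2. Relation to previous work and contributions

Fadel, Nagy and Oliveira [FNO] determined the asymptotics of a single monopole. Parise, Pigati and Stern [PPS] proved that the charge forms of general large mass configurations converge to an integral cycle, and derived calibration inequalities for it. Li [Li1] constructed a singular abelian limit whose source is a calibrated cycle, identified the limiting energy measures, and analysed transverse bubbling. His recent paper [Li2] starts from those results.

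Fadel and Oliveira [FO] identify the two cycles by applying both theories. They find the Higgs zeros through the regularity theory of the cycle and Li's transverse energy identity. We reprove their Theorems 1 and 2 in four steps.

1. *A global energy bound.* We subtract a fixed longitudinal term from the curvature, which makes it square integrable, and integrate by parts. A Chern–Weil bound with this leading term is due to Li [Li1, Lemma 2.3]. He also subtracts an abelian solution, for a finer estimate, in [Li2].

2. *Integrality and zeros from one estimate.* The Gagliardo–Nirenberg integration by parts and the Weitzenböck formula show that $\Phi/m$ is almost of unit length on almost every 2-sphere. The flux through such a sphere is therefore almost a degree. This is the main simplification: it needs no gauge fixing, $\varepsilon$-regularity or blow-up. Integer fluxes appear in [PR] and [Li1], and the idea that slices of a cycle have bounded variation comes from [JS, AK].

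3. *Saturation.* The inequalities $\nu\le8\pi\|T\|\le\mu$ are those of [PPS]. Pairing $T$ with decaying closed forms shows that no charge escapes, and this forces equality. No abelian limit is constructed.

4. *The hierarchy without exponential decay in the mass.* We reprove Li's dichotomy [Li1, Lemma 2.17] and absorb the cubic Bochner terms pointwise, as in [JT, Chapter IV] and [FNO, §5]. The remaining implications follow [FO, §4.3].

Beyond the setting below, the only inputs are the general results stated in Appendix A. The examples and the finer abelianization theorems of [FO] are not treated here.

### 1.3. Main results

**Main Setting.** The pairs $(\nabla_i,\Phi_i)$ are $\Theta$-monopoles on $P$ with $0\ne\nabla_i\Phi_i\in L^2$ and $|F_i|=O_i(\rho^{-2})$. As $\rho\to\infty$,
$$|\Phi_i|\to m_i>0,\qquad|\nabla_i\Phi_i|=O_i(\rho^{1-n}),\qquad|[F_i,\Phi_i]|+|[\nabla_i\Phi_i,\Phi_i]|=O_i(\mathrm e^{-c_i\rho}).\tag{1.1}$$
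These asymptotics carry no uniformity in $i$. They are [FNO, Main Theorems 1 and 2] for $\mathrm G_2$ and $\mathrm{SU}(2)$, and they belong to the setting of [FO, §2.4] in all cases.

Near infinity, $\Psi_i=\Phi_i/|\Phi_i|$ defines the monopole class $\beta_i\in H^2(\Sigma;\mathbb R)$; see §2.1. We assume that $m_i\to\infty$ and that the asymptotic topological data are fixed. This means that $\beta_i=\beta$, and that

> **(T)** if $\Xi$ is not exact on the end, the homotopy class of the unit section $\Psi_i$ near infinity is also independent of $i$.

For a closed $(n-3)$-form $\alpha$ write $\beta(\alpha)=\langle\beta\cup[\alpha|_\Sigma],[\Sigma]\rangle$, and put $k=\beta(\Theta)$.

**Remark 1.1 (On condition (T)).** Condition (T) is not stated in [FO]. The energy bound there relies instead on a lemma [FO, §2.5] asserting that $\Xi$ is always exact on the end. That lemma fails for the small resolution of the conifold, where $H^2_c(X)=0$ and $[\omega]\ne0$. Wherever the lemma holds, (T) is vacuous, so our theorems contain every case established in [FO]. The asymptotic identification fixed in [Li2] also implies (T).

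We use (T) only to show that a characteristic number $\kappa_i$ is $o(m_i)$. Section 5 shows that this is necessary for Theorem 1. Thus, even without (T), the proof applies to every sequence for which the conclusion is true. We do not know whether $\kappa_i=o(m_i)$ is automatic.

Write $Z_i=\Phi_i^{-1}(0)$ and
$$e_i=|F_i|^2+|\nabla_i\Phi_i|^2,\qquad\mu_i=m_i^{-1}e_i\operatorname{vol},\qquad\nu_i=2m_i^{-1}|\nabla_i\Phi_i|^2\operatorname{vol}.$$
Let $\mathcal Z=\bigcap_N\overline{\bigcup_{i\ge N}Z_i}$. The current $T_{\rm PPS}$ is by definition the limit of $(4\pi m_i)^{-1}\langle\nabla_i\Phi_i\wedge F_i\rangle$. Li's current $T_{\rm Li}$ is the exterior derivative of an $L^1_{\rm loc}$ limit of $(4\pi m_i)^{-1}\langle F_i,\Phi_i\rangle+\sigma_i$, where the $\sigma_i$ are closed and coclosed.

**Theorem 1 (Calibrated concentration and Higgs zeros).** *Along a subsequence, the following hold.*

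*(i) There is a compactly supported $\Theta$-calibrated integral $(n-3)$-cycle $T=T_{\rm PPS}=T_{\rm Li}$ such that $\mu_i$ and $\nu_i$ converge as Radon measures to $\mu=\nu=8\pi\|T\|$.*

*(ii) The class $[T]\in H_{n-3}(X;\mathbb R)$ is Poincaré dual to the image $\delta_\Sigma\beta\in H^3_c(X;\mathbb R)$ of $\beta$ under the connecting map. Also $\|T\|(X)=k$ and $\mu(X)=\nu(X)=8\pi k$.*

*(iii) Let $\mathcal S=\operatorname{spt}\|T\|$, and let $\ell_T\ge1$ be the essential infimum of the multiplicity of $T$. Then $\mathcal H^{n-3}(\mathcal S)\le k/\ell_T$. The quantity*
$$\liminf_{r\downarrow0}\liminf_{i\to\infty}\frac{\mu_i(B_r(x))}{\omega_{n-3}r^{n-3}}$$
*is at least $8\pi\ell_T$ on $\mathcal S$ and vanishes off $\mathcal S$.*

*(iv) One has $\sup_{x\in\mathcal S}d(x,Z_i)\to0$, and hence $\mathcal S\subset\mathcal Z$.*

For the second theorem, take $c,r_0,\varepsilon_0$ from Appendix A and fix a sufficiently large $\Lambda_0$. Li's potential, his concentration loci, and their upper limit are
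$$\mathcal P_i(p)=m_i^{-2}\int_X\frac{|F_i|^2}{\max\{d(p,\cdot),m_i^{-1}\}^{n-2}},\qquad C_{\Lambda_0,i}=\{\mathcal P_i>\Lambda_0^{-1}\},\qquad\mathcal C=\bigcap_N\overline{\bigcup_{i\ge N}C_{\Lambda_0,i}}.$$
Put $\theta_i(p,r)=r^{3-n}\mu_i(B_r(p))$. Following [FO], **effective monotonicity** holds on an open set $U$ if there are $M,\gamma>0$ such that, for all large $i$,
$$\mathrm e^{cs^2}\theta_i(p,s)\le\mathrm e^{cr^2}\theta_i(p,r)+Mr^\gamma\qquad(B_r(p)\subset U,\ 0<s<r\le r_0).\tag{1.2}$$
Let $\mathcal O$ be the set of points that lie in no such $U$.

**Theorem 2 (Hierarchy of concentration sets).** *Along the subsequence of Theorem 1,*
$$\mathcal S\subset\mathcal Z\subset\mathcal C=\mathcal S\cup\mathcal O.$$
*If $i_j\to\infty$ and $C_{\Lambda_0,i_j}\ni p_j\to x$, then*
$$\liminf_{j\to\infty}\mathrm e^{cr^2}r^{4-n}\int_{B_r(x)}e_{i_j}\ge\varepsilon_0\qquad(0<r\le r_0).\tag{1.3}$$
*The equality $\mathcal C=\mathcal S$ is equivalent to $\mathcal O\subset\mathcal S$. In that case $Z_i\cap K$ and $\overline{C_{\Lambda_0,i}}\cap K$ converge to $\mathcal S$ in Hausdorff distance, for each compact neighbourhood $K$ of $\mathcal S$.*

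### 1.4. Organization

Section 2 contains the estimates. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. Section 5 is needed only when $\Xi$ is not exact on the end.

## 2. Analytic foundations and the energy bound

### 2.1. Notation and conventions

We normalize the metric on $\mathfrak g_P$ so that the bracket is the cross product; on $\mathfrak{su}(2)$ it is $-2\operatorname{tr}(ab)$. We take $\Delta=d^*d$ on functions and assume $m_i\ge1$. Constants without a subscript $i$ are independent of $i$. They may depend on the first monopole, which stays fixed when we pass to subsequences.

Write $\Sigma_R=\{\rho=R\}$. Let $\chi_R$ be a cutoff equal to $1$ on $\{\rho\le R\}$, supported in $\{\rho\le2R\}$, with $|d\chi_R|\le C/R$.

For a real or $\mathfrak g_P$-valued 2-form $\xi$, set $L\xi=\xi\wedge\Theta$ if $n=7$, and $L\xi=(\xi\wedge\Theta,\Lambda_\omega\xi)$ if $n=6$. The type decomposition of 2-forms gives
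$$\xi+*(\xi\wedge\Xi)=L^*L\xi,\qquad|\xi|^2\operatorname{vol}=|L\xi|^2\operatorname{vol}-\langle\xi\wedge\xi\rangle\wedge\Xi.\tag{2.1}$$
For a monopole, $|\nabla\Phi|^2=|LF|^2\le3|F|^2$.

Define
$$u_i=\Phi_i/m_i,\qquad w_i=1-|u_i|^2,\qquad\zeta_i=\langle F_i,u_i\rangle,\qquad J_i=\tfrac1{4\pi}d\zeta_i.$$
The Bianchi identity and the monopole equation give
$$J_i=\tfrac1{4\pi}\langle\nabla_iu_i\wedge F_i\rangle,\qquad8\pi J_i\wedge\Theta=\nu_i,\qquad\nabla_i^*\nabla_iu_i=0.\tag{2.2}$$

Off $Z_i$, the connection $\nabla_i'=\nabla_i-[\Psi_i,\nabla_i\Psi_i]$ preserves $\Psi_i$. Its curvature is $\eta_i\Psi_i$, where
$$\eta_i=\langle F_i,\Psi_i\rangle-\tfrac12\langle\Psi_i,[\nabla_i\Psi_i\wedge\nabla_i\Psi_i]\rangle.\tag{2.3}$$
Thus $\eta_i$ is closed, and $\eta_i/2\pi$ is the Euler form of the suitably oriented plane bundle $\Psi_i^\perp$. The monopole class is $[\eta_i/4\pi]$ on the end. If $P$ is trivialized over a closed oriented surface $S$ disjoint from $Z_i$, then
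$$\frac1{4\pi}\int_S\eta_i=-\deg(\Psi_i\colon S\to S^2).\tag{2.4}$$

By (1.1), $w_i=O_i(\rho^{2-n})$ and
$$|\zeta_i-\eta_i|+|F_i-\eta_iu_i|=O_i(\rho^{-n}),\qquad|L\eta_i|=O_i(\rho^{1-n}),\qquad|J_i|=O_i(\rho^{-1-n}).\tag{2.5}$$
Stokes' theorem therefore gives, for every bounded closed $(n-3)$-form $\alpha$,
$$\int_XJ_i\wedge\alpha=\beta(\alpha),\qquad\text{and in particular}\qquad\int_X|\nabla_iu_i|^2=\frac{4\pi k}{m_i}>0.\tag{2.6}$$

**Lemma 2.1 (Splitting of closed forms).** *A closed $j$-form $\alpha$, $j\ge1$, can be written as $\alpha_0+d\tau$, where $\alpha_0$ is pulled back from $\Sigma$ near infinity, so that $|\alpha_0|\le C\rho^{-j}$. One can arrange that $\alpha_0$ has compact support if $\alpha$ is exact on the end, and that $|\tau|\le C\rho$ if $\alpha$ is bounded.*

*Proof.* On the end, $\alpha$ is the pullback of $\alpha|_{\Sigma_{R_0}}$ plus $d\int_{R_0}^\rho(\partial_\rho\lrcorner\,\alpha)\,ds$. If $\alpha$ is bounded, the integral is $O(\rho^j)$ in the metric of $\Sigma$, and hence $O(\rho)$ in $g$. If $\alpha|_{\Sigma_{R_0}}$ is exact, add the pullback of a primitive to the integral. Cutting off gives $\tau$. ∎

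### 2.2. Higgs field estimates

**Lemma 2.2 (Higgs defect).** *One has $0\le w_i\le1$ and*
$$w_i(x)\le C\int_Xd(x,\cdot)^{2-n}|\nabla_iu_i|^2,\qquad\|w_i\|_{L^2(X)}\le Cm_i^{-2/3}.\tag{2.7}$$

*Proof.* We have $\Delta w_i=2|\nabla_iu_i|^2$, and $w_i\to0$ at infinity. The maximum principle gives $0\le w_i(x)\le2\int G(x,\cdot)|\nabla_iu_i|^2$, so the first estimate follows from (A1).

Split the right side of that estimate as $v'+v''$, according to whether $d<1$ or $d\ge1$. Since $4<n<8$, the two kernels are bounded in $L^{4/3}$ and $L^2$ respectively, uniformly in the pole. Minkowski's inequality and (2.6) give $\|v'\|_{L^{4/3}}+\|v''\|_{L^2}\le C/m_i$. Finally,
$$w_i\le\min\{1,v'\}+v''\le(v')^{2/3}+v''.\qquad∎$$

**Lemma 2.3 ($L^4$ estimate for harmonic sections).** *Let $\nabla$ be any connection on $P$. If $\nabla^*\nabla u=0$ and $|u|\le1$, then for every $\chi\in C_c^\infty(X)$,*
$$\int\chi^2|\nabla u|^4\le C\int\big(\chi^2|F|^2+|d\chi|^2|\nabla u|^2\big).$$

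*Proof.* Call the left side $N$ and put $b=\chi\nabla u$. Since $u$ is harmonic,
$$N=\int\big\langle u,\nabla^*(|b|^2\nabla u)\big\rangle\le2\int|b||\nabla u||\nabla b|\le2N^{1/2}\|\nabla b\|_{L^2}.$$
Thus $N\le4\|\nabla b\|_{L^2}^2$. As $X$ is Ricci-flat, the Weitzenböck formula gives
$$\|\nabla b\|_{L^2}^2\le\|d_\nabla b\|_{L^2}^2+\|d_\nabla^*b\|_{L^2}^2+C\int|F||b|^2.$$
Here $d_\nabla b=d\chi\wedge\nabla u+\chi[F,u]$ and $|d_\nabla^*b|\le|d\chi||\nabla u|$. The last integral is at most $\|\chi F\|_{L^2}N^{1/2}$, and Young's inequality completes the proof. ∎

### 2.3. The renormalized curvature

Define
$$\widetilde F_i=F_i-\zeta_1u_i.$$
We first check that this removes the non-integrable tail of $F_i$.

**Lemma 2.4 (Square integrability).** *For each $i$, the form $\xi=\eta_i-\eta_1$ is in $L^2$ near infinity. Consequently $\widetilde F_i\in L^2(X)$.*

*Proof.* Since $\beta_i=\beta_1$, we have $\xi=da$ on some $\{\rho\ge R_0\}$. By (2.1), (2.5) and Stokes' theorem,
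$$N(R):=\int_{R_0\le\rho\le R}|\xi|^2=O_i(1)-\int_{\Sigma_R}a\wedge\xi\wedge\Xi.$$
The link has $\operatorname{Ric}=(n-2)g_\Sigma\ge4g_\Sigma$. In particular $b_1(\Sigma)=0$, so in the last integral we may replace $a$ by the $g_\Sigma$-coclosed primitive $a_R$ of $\xi|_{\Sigma_R}$. Split $\xi=\xi^{\rm tan}+\xi^{\rm nor}$ along $\Sigma_R$. Bochner's formula on $\Sigma$ and scaling give
$$\|a_R\|_{L^2(\Sigma_R)}\le\big(\tfrac12+o(1)\big)R\,\|\xi^{\rm tan}\|_{L^2(\Sigma_R)}.\tag{2.8}$$
By (2.1), $\xi\wedge\Xi=-*\xi+O_i(\rho^{1-n})$. The restriction of $*\xi$ to $\Sigma_R$ has norm $|\xi^{\rm nor}|$, and the error term contributes $O_i(R^{-1})$ to the integral. Hence, for large $R$,
$$N(R)\le C_i+\big(\tfrac12+o(1)\big)R\,\|\xi^{\rm tan}\|_{L^2(\Sigma_R)}\|\xi^{\rm nor}\|_{L^2(\Sigma_R)}\le C_i+\tfrac27RN'(R).$$
So $R^{-7/2}(N(R)-C_i)$ is eventually nondecreasing. It tends to zero, because $N(R)=O_i(R^{n-4})$ and $n\le7$. Therefore $N\le C_i$. The claim about $\widetilde F_i$ follows from (2.5). ∎

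Write $\Xi=\Xi_0+d\tau$ as in Lemma 2.1. Expanding $F_i=\widetilde F_i+\zeta_1u_i$ gives
$$\langle F_i\wedge F_i\rangle-\zeta_1\wedge\zeta_1=\langle\widetilde F_i\wedge\widetilde F_i\rangle+2\langle\widetilde F_i,u_i\rangle\wedge\zeta_1-w_i\,\zeta_1\wedge\zeta_1.\tag{2.9}$$
Since $|\zeta_1||\Xi_0|\le C\rho^{2-n}\in L^2$, the integral
$$\kappa_i=\int_X\big(\langle F_1\wedge F_1\rangle-\langle F_i\wedge F_i\rangle\big)\wedge\Xi_0$$
converges absolutely. In the Main Setting $\kappa_i=0$. When $\Xi$ is exact on the end, this is immediate from Chern–Weil theory, because $\Xi_0$ is closed and compactly supported. The other case is Lemma 5.1.

**Proposition 2.5 (Sharp energy bound).** *The norm $A_i=\|\widetilde F_i\|_{L^2(X)}$ satisfies $A_i^2=4\pi km_i+\kappa_i+O(A_i+m_i^{1/2})$. Hence, in the Main Setting,*
$$\int_X|\widetilde F_i|^2=4\pi km_i+o(m_i).\tag{2.10}$$

*Proof.* Let $q_i=\langle\widetilde F_i\wedge\widetilde F_i\rangle\in L^1$. The Bianchi identity gives $d_{\nabla_i}\widetilde F_i=-(d\zeta_1)u_i-\zeta_1\wedge\nabla_iu_i$, so
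$$\rho|dq_i|\le C\big(\rho^{-n}+|\nabla_iu_i|\big)|\widetilde F_i|.$$
The forms $d\chi_R\wedge\tau$ are uniformly bounded and supported in $\{\rho\ge R\}$. We may therefore integrate by parts:
$$\Big|\int q_i\wedge d\tau\Big|=\Big|\int dq_i\wedge\tau\Big|\le CA_i.$$
Also $\|L\widetilde F_i\|_{L^2}=(4\pi km_i)^{1/2}+O(1)$, by (2.6) and $L\zeta_1\in L^2$. Integrating (2.1) now yields
$$A_i^2=4\pi km_i-\int q_i\wedge\Xi_0+O(A_i+m_i^{1/2}).\tag{2.11}$$
Finally, $-\int q_i\wedge\Xi_0=\kappa_i+O(1+A_i)$ by (2.9) and Lemma 2.2. ∎

**Corollary 2.6 (Vanishing of the flux error).** *The functions*
$$h_i=w_i(1+|F_i|)+|\nabla_iu_i|^2+|\nabla_iu_i|^{5/2}$$
*tend to zero in $L^1_{\rm loc}(X)$.*

*Proof.* On a compact set $K$, (2.10) gives $\int_K|F_i|^2\le C_Km_i$. By Lemma 2.2 the first term has integral $O(m_i^{-1/6})$, and by (2.6) the second has integral $O(m_i^{-1})$. Lemma 2.3 gives $\int_K|\nabla_iu_i|^4\le C_Km_i$, so
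$$\int_K|\nabla_iu_i|^{5/2}\le\Big(\int_K|\nabla_iu_i|^2\Big)^{3/4}\Big(\int_K|\nabla_iu_i|^4\Big)^{1/4}\le C_Km_i^{-1/2}.\qquad∎$$

## 3. Integrality, Higgs zeros, and calibrated concentration

Regard $J_i$ as the current $\alpha\mapsto\int J_i\wedge\alpha$. For a unit simple $(n-3)$-covector $\lambda$, Cauchy–Schwarz gives
$$8\pi|J_i\wedge\lambda|\le2m_i^{-1}|\nabla_i\Phi_i||F_i|\le m_i^{-1}e_i.\tag{3.1}$$
By (2.6) and (2.10), $\limsup_i\mu_i(K)\le8\pi k$ for every compact $K$. Pass to a subsequence along which $\mu_i\to\mu$ and $J_i\to T$ as Radon measures. By (2.2), $\nu_i$ then converges to a measure $\nu$, and
$$\partial T=0,\qquad\nu=8\pi\,T\llcorner\Theta,\qquad\mu(X)\le8\pi k.\tag{3.2}$$

### 3.1. Fluxes through spheres

Let $U\subset\mathbb R^n$ be a ball compactly contained in a coordinate chart, with $P$ trivialized over it. Choose its radius so that $T\llcorner U$ is a normal current; almost every radius will do.

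Let $\Pi\subset\mathbb R^n$ be an oriented 3-dimensional subspace, and let $D\subset\Pi$ be a small closed ball centred at $0$. On the convex open set $U_D=\{x:x+D\subset U\}$, define
$$f_i(x)=\int_{x+D}J_i=\frac1{4\pi}\int_{x+\partial D}\zeta_i.$$

**Lemma 3.1 (Quantization of the flux).** *The functions $f_i$ converge in $L^1(U_D)$ to an integer-valued function $f_D$. If $Z_i\cap U=\varnothing$ for infinitely many $i$, then $f_D=0$.*

*Proof.* Since $J_i$ is closed, Cartan's formula gives $\partial_vf_i(x)=\int_{x+\partial D}v\lrcorner J_i$. By Fubini's theorem,
$$\|f_i\|_{W^{1,1}(U_D)}\le C_D\|J_i\|_{L^1(U)}\le C_D'.$$
The $f_i$ converge as distributions because the $J_i$ do. By Rellich's theorem they converge in $L^1$.

By Fubini's theorem and Corollary 2.6, the functions $x\mapsto\int_{x+\partial D}h_i$ tend to zero in $L^1(U_D)$. So along a subsequence, for almost every $x$, the sphere $S=x+\partial D$ satisfies
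$$f_i(x)\to f_D(x),\qquad\int_Sh_i\to0.$$
Since $0\le w_i\le1$ and $|dw_i|\le2|\nabla_iu_i|$, we get $w_i\to0$ in $W^{1,5/2}(S)$. As $\dim S=2<5/2$, the convergence is uniform.

Thus $|u_i|\ge\frac12$ on $S$ for large $i$, and (2.3) gives
$$|\zeta_i-\eta_i|\le w_i|F_i|+C|\nabla_iu_i|^2\le Ch_i\quad\text{on }S.$$
By (2.4),
$$f_i(x)=-\deg(\Psi_i|_S)+o(1),$$
so $f_D(x)\in\mathbb Z$. For the last claim, choose the subsequence among the indices with $Z_i\cap U=\varnothing$. Then $\Psi_i$ extends over $x+D$, so its degree on $S$ is zero. ∎

**Proposition 3.2 (Integrality and Higgs zeros).** *The current $T$ is locally integer rectifiable. Every neighbourhood of a point of $\operatorname{spt}T$ meets $Z_i$ for all large $i$.*

*Proof.* Write $x=(y,z)\in\Pi^\perp\times\Pi$, with $dz\wedge dy$ positively oriented. Let $T_y$ be the slices of $T\llcorner U$ described in (A2), viewed as finite signed measures on $\Pi$. For $\phi\in C_c^\infty(U_D)$ put $\phi_D(x)=\int_D\phi(x-z')\,dz'$. Then
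$$\int\phi f_D=\lim_i\int J_i\wedge\phi_D\,dy=\int T_y(\phi_D)\,dy=\iint\phi(y,z)\,T_y(z+D)\,dz\,dy.$$
Hence $T_y(z+D)=f_D(y,z)$ almost everywhere in $U_D$. So for almost every $y$, and every $D$ of rational radius, $T_y(z+D)$ is an integer for almost every $z$ with $(y,z)\in U_D$.

Fix such a $y$ and a point $(y,z_0)\in U$. Choose a small ball $V\subset\Pi$ about $z_0$ with $|T_y|(V\setminus\{z_0\})<1$. The integers $T_y(z+D)$ with $z+D\subset V\setminus\{z_0\}$ must vanish. Dividing by the volume of $D$ and shrinking $D$ shows that $T_y=0$ on $V\setminus\{z_0\}$. A ball $z+D\subset V$ containing $z_0$ then shows that $T_y(\{z_0\})\in\mathbb Z$.

Thus $T_y$ is a finite sum of Dirac masses with integer weights. Since $\Pi$ was arbitrary, $T\llcorner U$ is integer rectifiable by (A2).

If $U$ misses infinitely many $Z_i$, then every $f_D$ vanishes. Almost all slices then vanish, for every $\Pi$, and so $T=0$ in $U$. ∎

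### 3.2. Conservation of charge and saturation

**Proposition 3.3 (Saturation).** *The cycle $T$ is $\Theta$-calibrated, $\|T\|(X)=k$, and $\mu=\nu=8\pi\|T\|$. Moreover, $T(\alpha_0)=\beta(\alpha_0)$ for every closed $(n-3)$-form $\alpha_0=O(\rho^{3-n})$.*

*Proof.* In a local orthonormal coframe, (3.1) gives $8\pi\langle\vec T,\lambda\rangle\|T\|\le\mu$ for each constant unit simple $\lambda$. The orientation $\vec T$ is simple by Proposition 3.2. Taking the supremum over a countable dense set of $\lambda$ therefore gives $8\pi\|T\|\le\mu$. Since $\Theta$ has comass one, (3.2) yields
$$\nu=8\pi\langle\vec T,\Theta\rangle\|T\|\le8\pi\|T\|\le\mu,\qquad\mu(X)\le8\pi k.\tag{3.3}$$
In particular $T$ has finite mass.

Now let $\alpha_0=O(\rho^{3-n})$ be closed. Since $|F_i|\le|\widetilde F_i|+C\rho^{-2}$,
$$\int_{\rho\ge R}|J_i||\alpha_0|\le C\|\nabla_iu_i\|_{L^2}\big(R^{3-n}A_i+1\big)\le C\big(R^{3-n}+m_i^{-1/2}\big).$$
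We may therefore pass to the limit in (2.6), and we obtain $T(\alpha_0)=\beta(\alpha_0)$.

Split $\Theta=\Theta_0+d\tau'$ by Lemma 2.1. Since $T$ is a cycle of finite mass,
$$T(d\tau')=-\lim_{R\to\infty}T(d\chi_R\wedge\tau')=0.$$
Hence $T(\Theta)=\beta(\Theta_0)=k$, that is, $\nu(X)=8\pi k$. Every inequality in (3.3) is then an equality. ∎

### 3.3. Proof of Theorem 1

Since $T$ is calibrated, (A3) applies. The density of $\|T\|$ is upper semicontinuous and is at least $\ell_T$ on a dense subset of $\mathcal S$. It is therefore at least $\ell_T$ on all of $\mathcal S$. This gives $\ell_T\mathcal H^{n-3}(\mathcal S)\le k$ and
$$\|T\|(B_r(x))\ge\mathrm e^{-cr^2}\ell_T\,\omega_{n-3}r^{n-3}\qquad(x\in\mathcal S,\ r\le r_0).\tag{3.4}$$
As the mass is finite, $\mathcal S$ contains no infinite $2r_0$-separated set. Hence it is compact.

By definition $T_{\rm PPS}=\lim J_i=T$. Since the $\sigma_i$ are closed, $T_{\rm Li}=\lim d(\zeta_i/4\pi+\sigma_i)=T$ as well. With Proposition 3.3 this proves (i).

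For any closed $(n-3)$-form $\alpha$, Lemma 2.1 and the compactness of $\mathcal S$ give
$$T(\alpha)=T(\alpha_0)=\beta(\alpha)=\int_X\delta_\Sigma\beta\wedge\alpha.$$
This proves (ii).

For $x\in\mathcal S$, the lower bound in (iii) follows from (3.4) and $\liminf_i\mu_i(B_r(x))\ge\mu(B_r(x))$. For $x\notin\mathcal S$, we have $\mu_i(B_r(x))\to0$ as soon as $\overline{B_r(x)}$ misses $\mathcal S$.

Finally, cover $\mathcal S$ by finitely many $\varepsilon$-balls centred on it. By Proposition 3.2, each of them meets $Z_i$ for all large $i$. This proves (iv). ∎

## 4. Curvature concentration loci and the obstruction to monotonicity

### 4.1. Estimates for Li's potential

**Lemma 4.1 (Pointwise dichotomy).** *Let $\Lambda_0$ be large, depending only on $X$, and let $m_i\ge r_0^{-1}$. At every $p\notin C_{\Lambda_0,i}$,*
$$|\Phi_i|\ge m_i/2\qquad\text{and}\qquad\Delta e_i\le Ce_i.$$
*In particular, $Z_i\subset C_{\Lambda_0,i}$.*

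*Proof.* With $r=m_i^{-1}$ we have $r^{4-n}\int_{B_r(p)}e_i\le4\mathcal P_i(p)\le4/\Lambda_0$. By (A5), $e_i\le Cm_i^4/\Lambda_0$ on $B_{r/2}(p)$. Splitting the integral in (2.7) at radius $r/2$ gives
$$w_i(p)\le C/\Lambda_0+C\mathcal P_i(p)\le\tfrac34,$$
which is the first claim.

Let $e_i^\perp$ be the contribution to $e_i$ of the components orthogonal to $\Phi_i$. At $p$,
$$|[F_i,\Phi_i]|^2+|[\nabla_i\Phi_i,\Phi_i]|^2=|\Phi_i|^2e_i^\perp\ge\tfrac14m_i^2e_i^\perp.$$
A triple product $\langle[a_1,a_2],a_3\rangle$ vanishes when two entries are parallel to $\Phi_i$. So the cubic term in (A4) satisfies
$$|Q|\le Ce_i^{1/2}e_i^\perp\le C\Lambda_0^{-1/2}m_i^2e_i^\perp.$$
For large $\Lambda_0$ it is absorbed by the negative terms in (A4). ∎

**Lemma 4.2 (Potential and codimension-three density).** *Let $K$ be compact and $r>m_i^{-1}$. For $p\in K$,*
$$\mathcal P_i(p)\le(n-2)\sup_{s<r}\theta_i(p,s)+C_{K,r}\,m_i^{-1}.$$

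*Proof.* With $d=d(p,\cdot)$, write
$$\max\{d,m_i^{-1}\}^{2-n}=\max\{d,r\}^{2-n}+(n-2)\int_{1/m_i}^r\mathbf 1_{\{d<s\}}\,s^{1-n}\,ds.$$
The first term is at most $C_{K,r}\rho^{2-n}$. It contributes at most $C_{K,r}m_i^{-2}(A_i^2+1)$ to $\mathcal P_i(p)$. The second term contributes at most
$$(n-2)\,m_i^{-1}\int_{1/m_i}^r\theta_i(p,s)\,s^{-2}\,ds\le(n-2)\sup_{s<r}\theta_i(p,s).\qquad∎$$

### 4.2. Proof of Theorem 2

Theorem 1(iv) and Lemma 4.1 give $\mathcal S\subset\mathcal Z\subset\mathcal C$.

*The inclusion $\mathcal O\subset\mathcal C$.* Let $x\notin\mathcal C$. A small closed ball $\overline{B_{2\delta}(x)}$ misses $\mathcal S$, and it misses $C_{\Lambda_0,i}$ for large $i$. Lemma 4.1 and (A6) give
$$\sup_{B_\delta(x)}m_i^{-1}e_i\le C_\delta\,\mu_i(B_{2\delta}(x))\to0.$$
Thus $\theta_i(p,s)\le Cs^3$ for balls inside $B_\delta(x)$, and (1.2) holds there with $\gamma=3$.

*The inclusion $\mathcal C\subset\mathcal S\cup\mathcal O$.* Let $x\notin\mathcal S$, and suppose that (1.2) holds on $U\ni x$. Fix $r\le r_0$ with $\overline{B_{2r}(x)}\subset U\setminus\mathcal S$ and $(n-2)Mr^\gamma<\Lambda_0^{-1}$. Uniformly for $p\in B_r(x)$ and $s<r$,
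$$\theta_i(p,s)\le\mathrm e^{cr^2}r^{3-n}\mu_i(B_{2r}(x))+Mr^\gamma=Mr^\gamma+o(1).$$
By Lemma 4.2, $\mathcal P_i<\Lambda_0^{-1}$ on $B_r(x)$ for large $i$. Hence $x\notin\mathcal C$.

*Codimension-four concentration.* Suppose that (1.3) fails for some $r$. By (A5), along a subsequence $e_{i_j}$ is uniformly bounded on $B_{r/2}(x)$. Then $\sup_{s<r/4}\theta_{i_j}(p_j,s)\to0$, and Lemma 4.2 gives $\mathcal P_{i_j}(p_j)\to0$. This contradicts $p_j\in C_{\Lambda_0,i_j}$.

*Hausdorff convergence.* The identity $\mathcal C=\mathcal S\cup\mathcal O$ gives the stated equivalence. Assume $\mathcal C=\mathcal S$. For large $i$ we have $Z_i\cap K\subset\overline{C_{\Lambda_0,i}}\cap K$. By Theorem 1(iv), the smaller set comes uniformly close to every point of $\mathcal S$. The larger set eventually lies in any given neighbourhood of $\mathcal S$, because $K$ is compact and all its subsequential limit points belong to $\mathcal C$. ∎

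## 5. The relative characteristic number and an open problem

**Lemma 5.1 (Homotopic reductions).** *If $\Psi_i$ and $\Psi_1$ are homotopic near infinity, then $\kappa_i=0$.*

*Proof.* Lift the homotopy to a path of gauge transformations starting at the identity, and run through this path across a collar. After the resulting gauge transformation of $P$, we have $\Psi_i=\Psi_1=\Psi$ near infinity. There $\nabla_i'-\nabla_1'=a\Psi$, with $da=\eta_i-\eta_1=\xi$.

Extend $\nabla_1'$ and $\nabla_i'$ from a neighbourhood of infinity to $X$, and add the Chern–Simons forms along $\nabla_1\to\nabla_1'\to\nabla_i'\to\nabla_i$. This gives a global primitive of $\langle F_i\wedge F_i\rangle-\langle F_1\wedge F_1\rangle$. By (1.1), near infinity it equals $a\wedge(\eta_i+\eta_1)$ up to an exponentially decaying error. Replacing $a$ by $a_R$ as in Lemma 2.4, we obtain
$$\kappa_i=-\lim_{R\to\infty}\int_{\Sigma_R}a_R\wedge(\eta_i+\eta_1)\wedge\Xi_0.$$
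By (2.8), the integral is bounded by $C_iR^{(5-n)/2}\|\xi\|_{L^2(\Sigma_R)}$. This has lower limit zero, since $\xi\in L^2$. ∎

**Proposition 5.2 (The exact condition).** *Drop (T) from the Main Setting. Then the conclusions of Theorem 1 hold along some subsequence if and only if $\kappa_i=o(m_i)$ along some subsequence.*

*Proof.* Condition (T) entered the proofs only through (2.10), which follows from $\kappa_i=o(m_i)$.

Conversely, assume Theorem 1(i), and take $R$ with $\mathcal S\subset\{\rho<R\}$. By (2.1) and Stokes' theorem,
$$-\int\chi_R\langle F_i\wedge F_i\rangle\wedge\Xi_0=m_i\int\chi_R\,d(\mu_i-\nu_i)-\int\langle F_i\wedge F_i\rangle\wedge d\chi_R\wedge\tau=o(m_i).$$
By (2.9) and the local boundedness of $\mu_i$, the same holds with $q_i$ in place of $\langle F_i\wedge F_i\rangle$ on the left. Then (2.11) gives
$$A_i^2=4\pi km_i+o(m_i)+O(R^{4-n}A_i^2+A_i).$$
Letting $i\to\infty$ and then $R\to\infty$ yields (2.10). The first identity of Proposition 2.5 now gives $\kappa_i=o(m_i)$. ∎

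We leave open whether, when $\Xi$ is not exact on the end, a sequence with fixed $P$ and $\beta$ can have $\liminf\kappa_i/m_i>0$.

## Appendix A. Standard results

The manifold $X$ is complete and Ricci-flat, with bounded geometry and Euclidean volume growth. The constants $c\ge0$ and $r_0,\varepsilon_0>0$ below depend only on $X$.

**(A1) Green's function** [LY, Theorem 5.2]. The minimal positive Green's function satisfies $G(x,y)\le C\,d(x,y)^{2-n}$.

**(A2) Rectifiable slices** [Wh, Je]. Let $N$ be a normal $j$-current in $\mathbb R^n$. Its slices $N_y$ by an orthogonal projection onto a $j$-plane are finite signed measures on the fibres, and $N(\phi\,dy)=\int N_y(\phi)\,dy$ [Fe, 4.3.2]. Suppose that, for every such projection, almost every slice is a finite sum of Dirac masses with integer weights. Then $N$ is integer rectifiable.

**(A3) Monotonicity** [HL], [Si, §§3, 17]. If $T$ is a calibrated locally integral $(n-3)$-cycle, then $\mathrm e^{cr^2}r^{3-n}\|T\|(B_r(x))$ is nondecreasing on $(0,r_0]$. The density of $\|T\|$ is upper semicontinuous and equals the multiplicity $\|T\|$-almost everywhere. If the density is at least $t$ on a Borel set $E$, then $t\,\mathcal H^{n-3}(E)\le\|T\|(E)$.

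**(A4) Bochner formula** [FNO, §§2, 5]. Monopoles solve the Yang–Mills–Higgs equations $\nabla^*\nabla\Phi=0$ and $d_\nabla^*F=[\nabla\Phi,\Phi]$. For any solution, the Weitzenböck formulae for $F$ and $\nabla\Phi$ show that $e=|F|^2+|\nabla\Phi|^2$ satisfies
$$\tfrac12\Delta e\le Ce+Q-|[F,\Phi]|^2-|[\nabla\Phi,\Phi]|^2.$$
Here $Q$ is a universal linear combination of triple products $\langle[a_1,a_2],a_3\rangle$ of components of $F$ and $\nabla\Phi$.

**(A5) $\varepsilon$-regularity** [Af, Theorem B]. If a Yang–Mills–Higgs solution has $r^{4-n}\int_{B_r(x)}e<\varepsilon_0$ for some $r\le r_0$, then $\sup_{B_{r/2}(x)}e\le Cr^{-n}\int_{B_r(x)}e$.

**(A6) Mean value inequality** [GT, Theorem 9.20]. If $f\ge0$ and $\Delta f\le Cf$ on $B_{2r}(x)$, with $2r\le r_0$, then $\sup_{B_r(x)}f\le C_r\int_{B_{2r}(x)}f$.

Only (A1)–(A3) are used for Theorem 1.
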